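\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\done{\hspace*{\fill}\rule{1.8mm}{2.5mm}\par\medskip}
\def\one{\mathbf 1}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\eps{\varepsilon}

\title{A retrial system with $N$ input streams and $N$ orbit queues:\\
partial stability and the stability boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$N$ Poisson streams of jobs with general, type-dependent service times compete for one server
without a waiting room. Blocked jobs of each type wait in their own orbit queue, which retries at a
constant rate. The condition for positive recurrence is known, and we describe what happens when it
fails. For all parameter values we give an explicit necessary and sufficient condition for each
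orbit to be stable, and we identify the joint limit law of the stable orbits. We then separate null
recurrence from transience on the boundary of the stability region. The system is null recurrent if
at most two orbits are critical, or if some service time has infinite variance. With three or more
critical orbits both behaviours occur. If the service times have a moment of order greater than two,
the system is recurrent exactly when an explicit reflected Brownian motion is. For equal mean service
times this gives a sharp threshold in the service time variance.

\medskip\noindent
{\bf Key-words:} Retrial queues, Partial stability, Null recurrence, Reflected Brownian motion
\end{abstract}

\section{Introduction}

Retrial queues with constant retrial rates model stations that share a carrier sensing channel.
Avrachenkov, Nain and Yechiali \cite{ANY} analysed such a system with two Poisson streams, two orbit
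queues and a common exponential service time. By solving a Riemann--Hilbert problem they obtained
the stability condition
\begin{equation}\label{stab}
\rho\left(1+\frac{\lambda_i}{\mu_i}\right)<1\quad\hbox{for every } i,
\end{equation}
where $\rho$ is the total load and $\lambda_i,\mu_i$ are the arrival and retrial rates of type $i$.
For $N$ streams, necessity was shown in \cite{AMNS} and sufficient conditions were given in
\cite{AMS}. Two streams with general service times were treated in \cite{Dim,AMN}. Finally, Kim and
Kim \cite{KK} proved the conjecture of \cite{A22} that (\ref{stab}) is the criterion for every $N$
and general service times. Less is known when (\ref{stab}) fails. Some orbits may then remain tight
while others grow. This partial stability was found in \cite{AMS} and studied for two streams in
\cite{AMN}, where tightness is proved under an assumption on the failure rates of the service times
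(see also \cite{A22}).

In this paper we treat the whole parameter range, and obtain two main results.
Proposition~\ref{prop:orbit} shows, assuming only finite mean service times, that orbit $i$ is stable
if and only if
\begin{equation}\label{orbit}
\rho\,\frac{\lambda_i}{\mu_i}+\sum_{j=1}^N\rho_j
\min\left(1,\frac{\lambda_i\mu_j}{\mu_i\lambda_j}\right)<1,
\end{equation}
where $\rho_j$ is the load of type $j$. It also gives the limit law of the stable orbits and the
growth rates of the others, and it contains the theorem of \cite{KK}.
Proposition~\ref{prop:boundary} decides between null recurrence and transience on the boundary of the
region (\ref{stab}). There the answer is not a function of the mean values: with three critical
orbits, a transient system becomes recurrent when its service times are made sufficiently variable.
One case is left undecided. It requires both an exceptional choice of the parameters
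(Remark~\ref{rem:generic}) and a service time with finite variance but no moment of order greater
than two.

The model for our first result is the theorem of Goodman and Massey \cite{GM} on non-ergodic Jackson
networks, and we use the saturation of queues as in \cite{AMS}. The boundary problem has been studied
for walks in the quarter plane \cite{AFM}, and recently for Jackson networks by Popov \cite{Popov}.
Our system is not a Jackson network, since one service sends a batch of jobs to all the orbits. Its
Brownian approximation follows the ideas of Reiman \cite{Reiman}. Comparisons of reflected processes
with each other and with Bessel processes are used in the spirit of \cite{KW,Sar,BS}.

Section~2 describes the model and Section~3 derives the drift equations. The stability of each orbit
is settled in Section~4 and the boundary is studied in Section~5. Sections~6 and~7 contain performance
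measures and numerical examples. Four technical lemmas are proved in the Appendix.

\section{Model}

Jobs of type $i=1,\ldots,N$ arrive in a Poisson stream of rate $\lambda_i>0$. Their service times are
distributed as a positive random variable $S_i$ with finite mean $b_i$. A job that finds the server
busy joins orbit $i$. While orbit $i$ is not empty it makes attempts at Poisson rate $\mu_i>0$, and an
attempt that finds the server idle moves one job into service. All these ingredients are independent.
Let $L(t)\in\{0,1\}$ be the number of jobs in service and $Q_i(t)$ the size of orbit $i$. Initially the
server is idle and the orbit sizes are arbitrary. Set
\[
\rho_i=\lambda_ib_i,\quad \rho=\sum_i\rho_i,\quad \kappa_i=\frac{\mu_i}{\lambda_i},\quad
\alpha=\sum_i(\lambda_i+\mu_i),\quad m=\sum_i\lambda_iE[S_i^2]\le\infty .
\]
For a set $J$ of types, $\lambda_J=\sum_{i\in J}\lambda_i$ and $\rho_J=\sum_{i\in J}\rho_i$.

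The system is \emph{recurrent} if it returns to the empty state with probability one, and
\emph{transient} otherwise. A recurrent system is positive or null recurrent according as the mean
return time is finite or infinite.

Vectors are compared componentwise, $|v|=\max_i|v_i|$, the $e_i$ are the unit vectors, and $\one$ is
the vector of ones. The letter $C$ denotes a constant that may change from line to line.

\section{Idle-time chain and drift equations}

We use a clock that runs only while the server is idle. Let $X(t)\in\mathbb Z_+^N$ be the vector of
orbit sizes after $t$ units of idle time, and let $B(t)$ be the total length of the services started
by then. Let $\xi_i$ be the vector of jobs blocked during a type-$i$ service. Given $S_i$, its
components are independent Poisson variables with means $\lambda_jS_i$. Then $X$ is an irreducible
Markov chain that jumps by $\xi_i$ at rate $\lambda_i$, and by $\xi_i-e_i$ at rate
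$\mu_i1\{X_i>0\}$. We denote its generator by $\cG$. By Wald's identity, $X$ and the system have the
same recurrence type.

We need two constructions of $X$. In the first, a Poisson process of rate $\alpha$ produces
\emph{ticks} with i.i.d.\ marks. A mark specifies a type, whether the tick is an arrival or a retrial,
and the pair $(S_i,\xi_i)$. A retrial tick of an empty orbit is ignored. Two copies of $X$ driven by
the same ticks remain ordered if they are ordered initially. In the second construction,
\begin{equation}\label{rep}
X(t)=X(0)+\sum_i\Pi_i(t)+\sum_i\Pi_i'(T_i(t)),\qquad T_i(t)=\int_0^t1\{X_i(s)>0\}\,ds,
\end{equation}
where $\Pi_i$ and $\Pi_i'$ are independent compound Poisson processes with rates $\lambda_i$ and
$\mu_i$ and jumps $\xi_i$ and $\xi_i-e_i$.

For a set $J$ with $\rho_J<1$, define the linear functions
\begin{equation}\label{def-u}
u^J_j(x)=\frac{x_j}{\lambda_j}+\frac1{1-\rho_J}\sum_{i\in J}b_ix_i,\quad j\in J,
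\qquad\hbox{so that}\qquad u_j^J-\sum_{i\in J}\rho_iu_i^J=\frac{x_j}{\lambda_j}.
\end{equation}
The drift of $x_j/\lambda_j$ is $\rho+\sum_i\rho_i\kappa_i1\{x_i>0\}-\kappa_j1\{x_j>0\}$. Hence
\begin{equation}\label{drift}
\cG u^J_j(x)=\frac{\rho+\sum_{i\notin J}\rho_i\kappa_i1\{x_i>0\}}{1-\rho_J}-\kappa_j1\{x_j>0\}.
\end{equation}

\section{Stability conditions for each orbit}

Let $F(z)=\rho+\sum_i\rho_i\min(\kappa_i,z)$. As $F(z)/z$ decreases strictly from $\infty$ to $0$,
there is a unique $\theta>0$ with $F(\theta)=\theta$. We call orbit $i$ \emph{stable}, \emph{critical}
or \emph{overloaded} according as $\kappa_i>\theta$, $\kappa_i=\theta$ or $\kappa_i<\theta$. The first
case means $F(\kappa_i)<\kappa_i$, which is (\ref{orbit}). Let $\cS$ and $\cC$ be the sets of stable
and critical orbits. The equation for $\theta$ gives
\begin{equation}\label{theta}
\rho_\cS<1,\qquad \theta=\frac{\rho+\sum_{i\notin\cS}\rho_i\kappa_i}{1-\rho_\cS}.
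\end{equation}
If no orbit is overloaded, then $\rho<1$ and $\theta=\rho/(1-\rho)$. All orbits are stable if and only
if (\ref{stab}) holds.

The \emph{reduced system} is obtained by supposing that the orbits outside $\cS$ are never empty, and
keeping track of the server and the orbits in $\cS$ only.

\begin{proposition}\label{prop:orbit}
For all values of the parameters, the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] With probability one, the fraction of time that the server is busy tends to
$\theta/(1+\theta)$, and $Q_i(t)/t\to\lambda_i(\theta-\kappa_i)^+/(1+\theta)$ for every $i$.
\item[(b)] The reduced system is positive recurrent, and $(L(t),(Q_i(t))_{i\in\cS})$ converges in
total variation to its stationary law.
\item[(c)] $Q_i(t)\to\infty$ in probability for every $i\notin\cS$.
\end{itemize}
In particular, the system is positive recurrent if and only if (\ref{stab}) holds, and it is transient
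if some orbit is overloaded.
\end{proposition}

\noindent{\bf Proof.}
\emph{Step 1: strong laws.} Attach the service times to the jumps in (\ref{rep}). The strong law of
large numbers gives, almost surely,
\begin{equation}\label{lln}
B(t)=\rho t+\sum_i\rho_i\kappa_iT_i(t)+o(t),\qquad
X_i(t)/\lambda_i=B(t)-\kappa_iT_i(t)+o(t).
\end{equation}
Let $\theta_-$ and $\theta_+$ be the lower and upper limits of $B(t)/t$. Both are positive and finite.
Since $T_i(t)\le t$ and $X_i\ge0$, we have $\kappa_iT_i(t)\le t\min(\kappa_i,\theta_+)+o(t)$. Thus
$\theta_+\le F(\theta_+)$, that is, $\theta_+\le\theta$. Next, let $s$ be the supremum of the times in
$[0,t]$ at which $X_i=0$, with $s=0$ if there are none. Then
\[
\kappa_iT_i(t)=B(s)+\kappa_i(t-s)+o(t)\ge t\min(\kappa_i,\theta_-)+o(t).
\]
Thus $\theta_-\ge F(\theta_-)$, that is, $\theta_-\ge\theta$. We conclude that
\begin{equation}\label{limits}
B(t)/t\to\theta,\qquad T_i(t)/t\to\min(1,\theta/\kappa_i).
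\end{equation}
Idle time $t$ corresponds to real time $t+B(t)$, so (\ref{lln}) and (\ref{limits}) give (a).

\emph{Step 2: the reduced system.} Let $\bar X$ be its idle-time chain. By (\ref{drift}) and
(\ref{theta}), the drift of $u_j=u_j^\cS$ under $\bar X$ is $\theta-\kappa_j1\{x_j>0\}$. Since
$\rho_\cS<1$, the formula $\|u\|^2=\sum_{\cS}\rho_ju_j^2-(\sum_{\cS}\rho_ju_j)^2$ defines a Euclidean
norm. By (\ref{def-u}) its partial derivatives at $u^\cS(x)$ are $b_jx_j/\|u\|$. A jump $\Delta$ changes
$\|u\|$ by the linear term plus at most $\min(2\|\Delta\|,\|\Delta\|^2/\|u\|)$. By dominated
convergence, the drift of $\|u\|$ is therefore at most
\[
-\sum_{j\in\cS}b_j(\kappa_j-\theta)x_j/\|u\|+o(1),\qquad |x|\to\infty .
\]
Foster's criterion shows that $\bar X$ is positive recurrent. The reduced system regenerates each time
a tick, together with its service if any, is completed with $\bar X=0$. The cycle length $\bar\tau$ has
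a density, and it has finite mean by Wald's identity. So the reduced system converges in total
variation \cite[Ch.~VI]{Asm}.

\emph{Step 3: the other orbits at idle instants.} Fix $i\notin\cS$. For $X(0)=0$, let
$a_n(h)=E\int_0^h1\{X_i(s)\le n\}\,ds$. By (\ref{limits}), $a_0(h)=o(h)$. The set $\{x_i\le n\}$ is
entered no more often than it is left, so $\mu_iP(\xi_i=0)(a_{n+1}-a_n)\le\alpha a_n$. Hence
$a_n(h)=o(h)$ for every $n$. Put $f(t)=P(L(t)=0,\,Q_i(t)\le n)$. Applying monotonicity at the first idle
instant after $t$, we get $\int_t^{t+h}f(s)\,ds\le a_n(h)$ for all $t$.

The sum $G_l$ of the first $l$ spacings between ticks is independent of the marks and of the later
spacings. After the $l$th tick and its service, the first $l$ spacings affect the system only through
a time shift by $G_l$. The total variation distance between the laws of $G_l$ and $G_l+s$ tends to $0$
as $l\to\infty$. It follows that $f(t+s)-f(t)\to0$ as $t\to\infty$, for each $s$. Averaging over
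$s\in[0,h]$ gives $\limsup f\le a_n(h)/h$ for every $h$, so $f(t)\to0$. An idle state lasts one more
unit of time with probability at least $e^{-\alpha}$. Therefore, for fixed $h$ and $n$,
\begin{equation}\label{window}
P\big(L(s)=0\hbox{ and }Q_i(s)\le n\hbox{ for some }s\in[t-h,t]\big)
\le e^{\alpha}\int_{t-h}^{t+1}f(s)\,ds\to0 .
\end{equation}

\emph{Step 4: coupling.} Drive $X$ and $\bar X$ by the same ticks from the same initial orbit sizes.
Then $X_j\le\bar X_j$ for $j\in\cS$, and every tick used by $X$ is used by $\bar X$. Let
$\sigma_0<\sigma_1<\cdots$ be the real times, in the original system, that correspond to the
regenerations of Step~2. At $\sigma_l$ the server is idle and the orbits in $\cS$ are empty. Moreover,
$\sigma_{l+1}-\sigma_l$ is bounded by a copy of $\bar\tau$ independent of the past. A unit interval
contains on average at most $1+\alpha$ of the $\sigma_l$. So for integer $h$,
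\begin{equation}\label{gap}
P(\hbox{no }\sigma_l\hbox{ lies in }[t-h,t])\le P(\sigma_0>t)+(1+\alpha)\sum_{n\ge h}P(\bar\tau>n).
\end{equation}
The sum tends to $0$ as $h\to\infty$. An orbit loses at most one job after the last idle instant
before $t$, so (\ref{window}) and (\ref{gap}) give (c).

Given $\eps>0$, choose $h'$ so that the reduced system, started empty, is within $\eps$ of its
stationary law at all times beyond $h'$. By (\ref{gap}), for large $h$ and $t$, the first
$\sigma_l\ge t-h'-h$ is at most $t-h'$ with probability at least $1-\eps$. From this stopping time on,
the system agrees with a reduced system started empty, until an orbit outside $\cS$ is empty at an idle
instant. By (\ref{window}), the probability that this happens before $t$ tends to $0$. This proves (b).
\done

\section{Recurrence and transience on the stability boundary}

It remains to consider the case where no orbit is overloaded and $k:=\#\cC\ge1$. We assume this
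throughout the section and in Lemmas \ref{lem:approx} and \ref{lem:large}. Equivalently,
$\max_i\rho(1+\lambda_i/\mu_i)=1$, and $\cC$ is the set of indices attaining the maximum. By
Proposition~\ref{prop:orbit} the system is not positive recurrent.

Write $u=u^{\{1,\ldots,N\}}$, $v(x)=(u_i(x))_{i\in\cC}$ and $r(x)=|v(x)|$. The ratio $r(x)/|x|$ is
bounded above and away from zero. Put $c_i=\rho_i/(1-\rho_\cS)$ for $i\in\cC$, and note that
$\bar c:=\sum_ic_i<1$. From (\ref{def-u}) and (\ref{drift}),
\begin{equation}\label{face}
\cG u_j=\theta-\kappa_j1\{x_j>0\},\qquad
v_i(x)-c\cdot v(x)=\frac{x_i}{\lambda_i}+\frac1{1-\rho_\cS}\sum_{j\in\cS}b_jx_j\quad(i\in\cC).
\end{equation}
So $v(x)$ lies in the cone $K_c=\{v: v_i\ge c\cdot v\hbox{ for all }i\}$. With $c_*=\min_ic_i$, every
$v\in K_c$ satisfies $c_*|v|\one\le v\le|v|\one$.

\subsection{The limiting reflected Brownian motion}

For $m<\infty$, let $W$ be a driftless Brownian motion in $\mathbb R^\cC$ with covariance matrix
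\begin{equation}\label{Sigma}
\Sigma_{ij}=\theta\left(\frac{2\delta_{ij}}{\lambda_i}+\frac{b_i+b_j}{1-\rho}
+\frac{m}{\rho(1-\rho)^2}\right),\qquad i,j\in\cC .
\end{equation}
This matrix is positive definite (see the proof of Lemma~\ref{lem:approx}). Let $U=U(0)+W+Y$ be the
process in $K_c$ for which each $Y_i$ is continuous, nondecreasing, null at zero, and grows only when
$U_i=c\cdot U$. If $P_c=I-\one c^T$, then $P_cU$ is a reflected Brownian motion in the orthant with
reflection matrix $P_c$. So $U$ exists, is unique, and is strong Markov \cite{HR}. The covariance of
$P_cW$ is
\begin{equation}\label{SigmaZ}
(P_c\Sigma P_c^T)_{ij}=\theta\left(\frac{2\delta_{ij}}{\lambda_i}-\frac{b_i+b_j}{1-\rho_\cS}
+\frac{m}{\rho(1-\rho_\cS)^2}\right).
\end{equation}
The process $U$ has Brownian scaling, and it is unbounded because $U\ge W$. By Lemma~\ref{lem:comp} it
is monotone in $U(0)$, and
\begin{equation}\label{Ulip}
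|U(t)-U(0)|\le C\sup_{s\le t}|W(s)|.
\end{equation}

Start $U$ from $\one$. We call $U$ \emph{recurrent} if $\inf_t|U(t)|=0$ almost surely, and
\emph{transient} otherwise. We say that $U$ \emph{hits the origin} if it does so with positive
probability. It is \emph{borderline} if it is recurrent but does not hit the origin. By scaling and
monotonicity, any other nonzero starting point gives the same notions.

\begin{lemma}\label{lem:exit}
The following hold uniformly over the starting points $v\in K_c$ with $|v|=1$.
\begin{itemize}
\item[(a)] If $U$ is transient, there are $a\ge4$ and $T$ such that, with probability at least $0.9$,
$|U|$ reaches $2a$ before time $T$ and before reaching $2/a$.
\item[(b)] If $U$ hits the origin, it does so almost surely. There are then $a\ge4$ and $T$ such that,
with probability at least $0.9$, $|U|$ reaches $0$ before time $T$ and before reaching $a/2$.
\item[(c)] If $U$ is recurrent, then for every $a>1$ there is a $T$ such that, with probability at
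least $3/4$, $|U|$ reaches $1/(2a)$ before time $T$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Let $\pi_-(a)$ be the supremum over $v$ of the probability that $|U|$ ever reaches $1/a$. Let
$\pi_+(a)$ be the supremum of the probability that it reaches $a$ before $0$. Both functions are
nonincreasing, and scaling gives $\pi_\pm(aa')\le\pi_\pm(a)\pi_\pm(a')$. Compare with the starting
points $c_*\one\le v\le\one$. For large $a$ we find $\pi_-(a)<1$ in case (a) and $\pi_+(a)<1$ in case
(b). So the function in question tends to $0$. Since $U\ge W$, any fixed level is reached before a large
time $T$ with probability close to one. This proves (a) and (b). Part (c) follows from $v\le\one$.
\done

\subsection{Classification of the system}

\begin{proposition}\label{prop:boundary}
On the stability boundary the following hold.
\begin{itemize}
\item[(a)] If $m<\infty$ and $U$ is transient, the system is transient.
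\item[(b)] If $m<\infty$ and $U$ hits the origin, the system is null recurrent.
\item[(c)] If $E[S_i^{2+\delta}]<\infty$ for some $\delta>0$ and all $i$, the system is null recurrent
if and only if $U$ is recurrent.
\item[(d)] If $k\le2$ or $m=\infty$, the system is null recurrent.
\end{itemize}
\end{proposition}

\noindent{\bf Proof of (a) and (b).}
Take $a$ and $T$ from Lemma~\ref{lem:exit}, and define $p\in(0,1)$ by $a^p=2$. Start $X$ from $x$, and
put $r=r(x)$. Let $\tau$ be the minimum of $Tr^2$ and the exit time of $r(X)$ from $(r/a,ar)$.
Lemma~\ref{lem:approx} shows that $v(X)/r$ is close to a rescaled copy of $U$ up to time $Tr^2$. So if
$r$ exceeds a large constant $r_0$, then with probability at least $7/8$ the exit occurs by time $Tr^2$
and is upward in case (a), downward in case (b).

In case (a), a jump lowers $r(X)$ by at most a constant. Hence $(r/r(X(\tau)))^p\le3$ always, and
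\[
E\big[(r/r(X(\tau)))^p\big]\le\tfrac12+\tfrac38<1 .
\]
Repeat the construction from $X(\tau)$, and so on. At the successive stopping times, $r(X)^{-p}$ is a
supermartingale until $r(X)\le r_0$. If $r>r_0$, the probability of ever stopping is at most
$(r_0/r)^p<1$. Before stopping, the chain does not visit $0$. So $X$ is transient.

In case (b), $(r(X(\tau))/r)^p\le(a+1)^p\le3$ unless the last jump of $r(X)$ exceeds $r$. Such jumps
contribute to the expectation at most
\[
CTr^2\sum_iE\big[(a+|v(\xi_i)|/r)^p;\,|v(\xi_i)|>r\big]
\le C\sum_iE\big[|v(\xi_i)|^2;\,|v(\xi_i)|>r\big]\to0 .
\]
Thus $E[(r(X(\tau))/r)^p]\le0.9$ if $r_0$ is large. Iterating, we see that the finite set
$\{r(x)\le r_0\}$ is reached almost surely from every state. So $X$ is recurrent.
\done

\noindent{\bf Proof of (c).}
In view of (a), we suppose that $U$ is recurrent and $X$ is transient, and derive a contradiction. Let
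$\gamma>0$ be the exponent of Lemma~\ref{lem:approx} for $T=1$, and put
\[
g(x)=E_x\int_0^\infty(1+r(X(t)))^{-2-\gamma/2}\,dt .
\]

\emph{Step 1: $g(0)<\infty$.} Choose $a\ge2$ so large that $\beta:=\log2/\log a<\gamma/2$. By Lemmas
\ref{lem:exit}(c) and \ref{lem:approx}, there is a $T$ such that from any state with $r=r(x)$ large,
$r(X)$ drops below $r/a$ within time $Tr^2$ with probability at least $1/2$. Iterate this, and use
irreducibility on the remaining finite set. From any state with $r(x)\le R$, where $R\ge1$, the chain
then visits $0$ within time $CR^2$ with probability at least $R^{-\beta}/C$. A visit lasts one more unit
of time with probability at least $e^{-\alpha}$. Therefore
\[
P_0\big(r(X(t))\le R\big)\le CR^{\beta}\int_t^{t+CR^2+1}P_0(X(s)=0)\,ds .
\]
By transience, $\int_0^\infty P_0(X(s)=0)\,ds<\infty$. Integrating over $t$ shows that the mean time
spent in $\{r(x)\le R\}$ is $O(R^{2+\beta})$. A sum over dyadic $R$ gives $g(0)<\infty$.

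\emph{Step 2: a Lipschitz harmonic function.} Fix a large $R_0$, and let $R\ge8R_0$. Let $H_1(v)$ be the
probability that $|U|$, with $U(0)=v$, enters $[R,\infty)$ before $[0,R_0]$. Put
\[
H(v)=\frac1{\log2}\int_0^{\log2}H_1(e^{-y}v)\,dy .
\]
By scaling, $H_1(e^{-y}\,\cdot)$ is the same probability for the levels $e^yR$ and $e^yR_0$. So $H(U)$ is
a martingale as long as $2R_0\le|U|\le R$. The function $H$ is nondecreasing in $v$, and
$|H(e^\eps v)-H(v)|\le|\eps|/\log2$. Since $v\ge c_*|v|\one$, these two facts give
\begin{equation}\label{Hlip}
|H(v')-H(v)|\le C|v'-v|/|v|,\qquad v,v'\in K_c,\ v\ne0,
\end{equation}
with $C$ independent of $R$. If $|v|=v_i\ge R/2$, then $v_i+W_i$ reaches $2R$ before $R/4$ with
probability at least $1/7$. So $H(v)\ge1/7$ for $|v|\ge R/2$. Finally, recurrence of $U$ gives
$H(v)\to0$ as $R\to\infty$, for fixed $v$.

\emph{Step 3: accumulation of errors.} Let $r=r(x)\in[4R_0,R/2]$ and $d=r^{2-\gamma/2}$. By
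(\ref{Ulip}), $|U|$ stays in $(r/2,2r)$ during $[0,d]$, except with probability $O(r^{-\gamma})$.
Lemma~\ref{lem:approx}, the martingale property and (\ref{Hlip}) now give
\[
E_xH(v(X(d)))-H(v(x))\le Cr^{-\gamma}\le CE_x\int_0^d(1+r(X(t)))^{-2-\gamma/2}\,dt .
\]
The second inequality holds because $r(X)\le3r$ on $[0,d]$ with probability at least $1/2$. Run such
blocks one after another until one ends with $r(X)\notin[4R_0,R/2]$. This happens almost surely, by
transience. Summing the errors, we get
\[
\tfrac17\,P_x\big(r(X(s))\ge4R_0\hbox{ for all }s\big)\le H(v(x))+Cg(x).
\]
Let $R\to\infty$. The term $H(v(x))$ disappears, and the resulting inequality holds for every $x$, being
trivial when $r(x)<4R_0$. Put $x=X(t)$, take the expectation $E_0$, and let $t\to\infty$. The left side
tends to $1/7$ by transience. The right side tends to $0$ because $g(0)<\infty$. This is the required
contradiction.
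\done

\noindent{\bf Proof of (d).}
The case $m=\infty$ is contained in Lemma~\ref{lem:large}. For $m<\infty$ we apply (b). If $k=1$, then
$U$ is a reflected Brownian motion on a half-line, and it hits $0$. For $k=2$ we use the criterion of
Varadhan and Williams \cite{VW}, in the form of \cite[Theorem 2.12]{Sar}. Consider a reflected Brownian
motion in the quadrant with covariance $(a_{ij})$, whose reflection matrix $(r_{ij})$ is a nonsingular
$M$-matrix with unit diagonal. It hits the corner with positive probability if
$r_{12}a_{22}+r_{21}a_{11}<2a_{12}$.

For $P_cU$ we have $r_{ij}=-c_j/(1-c_j)$ when $i\ne j$. Up to the factor $\theta$, (\ref{SigmaZ}) reads
$a_{ii}=2(1-c_i)/\lambda_i+m'$ and $a_{12}=m'-c_1/\lambda_1-c_2/\lambda_2$, with $m'>0$. Hence
\[
r_{12}a_{22}+r_{21}a_{11}<-2c_1/\lambda_1-2c_2/\lambda_2<2a_{12},
\]
which completes the proof.
\done

\begin{remark}\label{rem:generic}
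The extra moment in (c) is used only when $U$ is borderline, and this is exceptional. Increase every
$b_i$, $i\in\cC$, by $\eps>0$ and increase $m/\rho$ by $2\eps(1-\rho_\cS)$, adjusting the $\mu_i$ so that
$\cC$ and $\cS$ are unchanged. The bracket in (\ref{SigmaZ}) does not change, while $c$ increases to some
$c'$. Lemma~\ref{lem:strict} applies with $A=P_{c'}^{-1}P_c=I+\one(c'-c)^T/(1-\bar c')$. So each such line
of parameters contains at most one borderline point. Before that point $U$ is transient, and after it $U$
hits the origin.
\end{remark}

\subsection{A sharp threshold and explicit bounds}

We now fix the $\lambda_i$, $\mu_i$ and $b_i$, and vary the service time distributions. Then $m$ ranges
over $[m_0,\infty]$, where $m_0=\sum_i\lambda_ib_i^2$.

\begin{proposition}\label{prop:threshold}
Assume that $\lambda_\cC b_i\le\rho_\cC+2(1-\rho)$ for all $i\in\cC$. This holds in particular when the
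critical types have equal mean service times. Then there is an $m^*\in[m_0,\infty)$ such that the system
is transient for $m<m^*$ and null recurrent for $m>m^*$. For $m=m^*$ it is null recurrent, provided the
service times have a moment of order greater than two.
\end{proposition}

\noindent{\bf Proof.}
Let $m^*$ be the infimum of the $m\ge m_0$ for which $U$ is recurrent. It is finite by
Lemma~\ref{lem:large} and Proposition~\ref{prop:boundary}(a). The vector
$\ell_i=\lambda_i(\rho_\cC+2(1-\rho)-\lambda_\cC b_i)$ is nonnegative, and its components sum to
$2(1-\rho)\lambda_\cC$. By (\ref{Sigma}), $\Sigma\ell=\sigma\one$ for some $\sigma$, and $\sigma>0$ because
$\ell^T\Sigma\ell>0$. For $t>0$, the matrix $A=I+t\one\ell^T$ maps $K_c$ into itself, and
\[
A\Sigma A^T=\Sigma+(2t\sigma+t^2\ell^T\Sigma\ell)\one\one^T .
\]
These are the matrices (\ref{Sigma}) for all larger values of $m$. By Lemma~\ref{lem:strict}, $U$ hits the
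origin for every $m>m^*$.

Suppose that $U$ were transient at $m^*$. By Lemma~\ref{lem:comp}, $U$ is a Lipschitz function of $W$.
Lemma~\ref{lem:exit}(a) then shows that, for $m$ close to $m^*$, $|U|$ leaves $(r/a,ar)$ upward with
probability at least $7/8$, from any point of norm $r$. At the successive exits, $\log|U|$ dominates a
random walk with positive drift. So $U$ would be transient for these $m$, a contradiction. Thus $U$ is
recurrent at $m^*$, and Proposition~\ref{prop:boundary} gives all the claims.
\done

We have no closed form for $m^*$, but it can be bounded explicitly.

\begin{proposition}\label{prop:bounds}
Assume that $m<\infty$ and $b_i=b$ for all $i\in\cC$. Put
\[
\nu=\frac{\lambda_\cC\,m}{2\rho(1-\rho)(1-\rho_\cS)},\qquad
\phi=\min_{i\in\cC}\frac{\rho_i(1-\rho_\cS)}{\rho_\cC(1-\rho+\rho_i)} .
\]
The system is transient if $\nu<k-2$, and null recurrent if $\nu(2\phi-1)>k-2$.
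\end{proposition}

\noindent{\bf Proof.}
Let $M=\mathrm{diag}(c)-cc^T$ and $V(v)=v^TMv$. Then $M^{-1}=\mathrm{diag}(1/c_i)+\one\one^T/(1-\bar c)$,
and (\ref{Sigma}) becomes
\[
\Sigma=\sigma\left(M^{-1}+\nu\,\frac{\one\one^T}{\one^TM\one}\right),\qquad
\sigma=\frac{2\theta b}{1-\rho_\cS}.
\]
The derivative $\partial_iV=2c_i(v_i-c\cdot v)$ vanishes where $Y_i$ grows. So, as long as $U\ne0$,
It\^o's formula gives $V(U)^p$ the drift
\[
p\,\sigma V^{p-1}\big[k+\nu-2(1-p)(1+\nu\psi)\big],\qquad \psi=\frac{(U^TM\one)^2}{V(U)\,\one^TM\one}.
\]
Here $\psi$ is the squared cosine of the angle between $U$ and $\one$ in the inner product $M$. Its
minimum over $K_c$ is attained on an extreme ray $P_c^{-1}e_i$, where it equals
$c_i/(\bar c(1-\bar c+c_i))$. Thus $\phi\le\psi\le1$.

If $\nu<k-2$, then $V(U)^p$ is a supermartingale for small $p<0$, so $U$ is transient. If
$\nu(2\phi-1)>k-2$, it is a supermartingale until $U=0$ for small $p>0$. As $U$ is unbounded, it then hits
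the origin. Now apply Proposition~\ref{prop:boundary}.
\done

\section{Performance measures}

Return to arbitrary parameters. The limits below exist by Proposition~\ref{prop:orbit}, so they equal the
time averages given by (\ref{limits}):
\[
\lim_{t\to\infty}P(L(t)=1)=\frac\theta{1+\theta},\qquad
\lim_{t\to\infty}P(L(t)=0,\,Q_i(t)=0)=\frac{(1-\theta/\kappa_i)^+}{1+\theta}.
\]
Under (\ref{stab}) they reduce to $\rho$ and $1-\rho(1+\lambda_i/\mu_i)$, the values found in \cite{ANY}
for two streams. By Proposition~\ref{prop:orbit}(a), the long-run throughput of type $i$ is
\[
\min\left(\lambda_i,\ \frac{\lambda_i+\mu_i}{1+\theta}\right).
\]
So each overloaded type is served in proportion to its total attempt rate $\lambda_i+\mu_i$.

\section{Numerical examples}

First take $N=3$, unit mean service times, arrival rates $(0.2,0.3,0.6)$ and retrial rates $(2,0.9,0.3)$.
Then $\kappa=(10,3,0.5)$ and $\theta=2.8$. Orbits 1 and 2 are stable although $\rho=1.1$, and orbit 3 grows
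at rate $69/190$. Saturating all the orbits would prove stability only for
$\kappa_i>\rho+\sum_j\rho_j\kappa_j=4.3$, which misses orbit 2.

Next take $N\ge3$ identical types with exponential service times, on the boundary
$\mu_i=\lambda_i\rho/(1-\rho)$. Here $\nu=\rho/(1-\rho)$ and $\phi=(1+\nu)/(N+\nu)$. By
Proposition~\ref{prop:bounds}, the system is transient if $\nu<N-2$ and null recurrent if
$\nu>N-2+\sqrt{2(N-1)(N-2)}$. Increasing the mean service time follows a line of
Remark~\ref{rem:generic}, so there is a single transition value of $\rho$. It lies in $[1/2,3/4]$ for
$N=3$, and in $[8/9,20/21]$ for $N=10$. The lightly loaded systems are the transient ones.

Finally take three identical types on the boundary with $\rho=0.6$, and let $s^2$ be the squared
coefficient of variation of the service time. Then $\nu=0.75(1+s^2)$ and $\phi=5/9$. The system is transient
for $s^2<1/3$, for instance with deterministic service. It is null recurrent for $s^2>11$.

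\appendix
\section{Appendix}

The first lemma is a form of the standard comparison principle for reflection maps (cf.\ \cite{KW}).

\begin{lemma}\label{lem:comp}
Let $c$ be a positive vector with $\bar c<1$, and let $\eps\ge0$. Let $v=y+l$ and $v'=y'+l'$ be
c\`adl\`ag paths on a compact interval starting at $0$. Assume that $l$ and $l'$ are nonnegative and
nondecreasing, that $l$ is continuous with $l(0)=0$, and that $v'$ stays in $K_c$. If each $l_i$ grows only
when $v_i\le c\cdot v+\eps$, then
\[
v\le v'+\frac{\eps+3\sup|y-y'|}{1-\bar c}\,\one .
\]
\end{lemma}

\noindent{\bf Proof.}
Put $\omega=\sup|y-y'|$ and $D=\sup\max_i(l_i-l_i')^+$, so that $v-v'\le(D+\omega)\one$. When $l_i$ grows,
$v_i-v_i'\le c\cdot(v-v')+\eps$, and hence $l_i-l_i'\le\bar c(D+\omega)+\eps+\omega$. At other times
$l_i-l_i'$ cannot increase. Thus $D\le\bar cD+2\omega+\eps$, and the claim follows.
\done

\begin{lemma}\label{lem:approx}
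Let $m<\infty$ and fix $T$. There is a function $\eps(r)\to0$ such that, for every $x$ with $r=r(x)$, the
chain $X$ started from $x$ and the process $U$ started from $v(x)$ can be coupled with
\[
P\Big(\sup_{t\le Tr^2}|v(X(t))-U(t)|>\eps(r)\,r\Big)\le\eps(r).
\]
If $E[S_i^{2+\delta}]<\infty$ for all $i$, one can take $\eps(r)=O(r^{-\gamma})$ for some $\gamma>0$.
\end{lemma}

\noindent{\bf Proof.}
We use the invariance principle in the following form. A centred compound Poisson process in
$\mathbb R^N$ with finite variance can be coupled on $[0,Tr^2]$ with a Brownian motion of the same
covariance, so that their distance exceeds $\eps_0(r)r$ with probability at most $\eps_0(r)$, where
$\eps_0(r)\to0$. With a moment of order $2+\delta$, $\eps_0$ can be taken to be a negative power of $r$
\cite{Ein}. We may assume $\eps_0(r)\ge r^{-1/5}$. Put $\omega=\eps_0(r)r$ and $h=r^{3/2}$.

Couple the centred versions of $\Pi_i$ and $\Pi_i'$ in (\ref{rep}) with independent Brownian motions $W_i$
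and $W_i'$. Outside an event of probability $O(\eps_0(r))$, three things hold on $[0,Tr^2]$. All coupling
errors are at most $\omega$. The Brownian motions are bounded by $r^{6/5}$. They oscillate by at most
$\omega$ on every interval of length $h$. We work outside this event, with $r$ large.

Let $Z(t)$ be the sum in (\ref{rep}) with all the processes centred. Then $|Z|\le Cr^{6/5}$, and $Z$
oscillates by at most $C\omega$ on intervals of length $h$. By (\ref{face}),
\begin{equation}\label{dec}
u_j(X(t))=u_j(x)+u_j(Z(t))-(\kappa_j-\theta)t+\kappa_j(t-T_j(t)).
\end{equation}
The last term grows only when $u_j=\sum_i\rho_iu_i$. Apply Lemma~\ref{lem:comp} with weights $\rho_i$, the
constant path $v'=u(x)$, and $l_j'=(\kappa_j-\theta)t$. This gives
\begin{equation}\label{apriori}
u(X(t))\le u(x)+C\sup_{s\le t}|Z(s)|\,\one .
\end{equation}
So $|X|\le Cr^{6/5}$, and (\ref{dec}) gives $|T_j(t)-\theta t/\kappa_j|\le h$. It follows that $Z$ is within
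$C\omega$ of the Brownian motion $\hat Z(t)=\sum_i[W_i(t)+W_i'(\theta t/\kappa_i)]$. The covariance of
$\hat Z$ is the positive definite matrix
\[
\sum_i\lambda_i\Big(E[\xi_i\xi_i^T]+\theta E[(\xi_i-e_i)(\xi_i-e_i)^T]\Big).
\]
Since $(1+\theta)\rho=\theta$, its $(i,j)$ entry is
$\theta\lambda_i\lambda_j(2\delta_{ij}/\lambda_i-b_i-b_j+m/\rho)$. Applying the linear map $v$, which has
full rank, we find that $W:=v(\hat Z)$ has covariance (\ref{Sigma}). Let $U$ be driven by this $W$.

Next we bound the stable orbits. Let $\delta_0=\min_{j\in\cS}(\kappa_j-\theta)$ and $t\ge h$. Consider the
path $w(s)=u^\cS(X(t-h+s))$, $0\le s\le h$. By (\ref{drift}) and (\ref{theta}), $w-w(0)$ is the sum of a
term bounded by $C\omega$, a term that decreases at rate at least $\delta_0$ in each coordinate, and a
nondecreasing term whose $j$th coordinate grows only when $X_j=0$. Lemma~\ref{lem:comp}, with weights
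$(\rho_j)_{j\in\cS}$ and $v'(s)=(|w(0)|-\delta_0s)^+\one$, gives
$|w(h)|\le(|w(0)|-\delta_0h)^++C\omega$. Since $|w(0)|\le Cr^{6/5}$, we obtain $X_j(t)\le C\omega$ for
$j\in\cS$ and $h\le t\le Tr^2$.

On $[0,h]$, both $v(X)$ and $U$ stay within $C\omega$ of $v(x)$, by (\ref{dec}), (\ref{apriori}) and
(\ref{Ulip}). On $[h,Tr^2]$, both lie in $K_c$, and their driving paths differ by at most $C\omega$. For
$i\in\cC$, (\ref{face}) shows that the last term of (\ref{dec}) grows there only when
$v_i\le c\cdot v+C\omega$. Lemma~\ref{lem:comp}, applied in both directions, gives $|v(X)-U|\le C\omega$.
\done

\begin{lemma}\label{lem:large}
There is a finite $m_1$, depending only on the $\lambda_i$, $\mu_i$ and $b_i$, such that $X$ is recurrent
whenever $m_1<m\le\infty$.
\end{lemma}

\noindent{\bf Proof.}
Let $\zeta_j$ be i.i.d.\ with a smooth density supported in $[0,1]$, and put
$\Psi(y)=E\max_j(y_j+\eps\zeta_j)$. Its first derivatives $\Psi_j$ are nonnegative and sum to $1$. Its second
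derivatives satisfy $\sum_j\Psi_{ij}=0$ and $|\Psi_{ij}|\le C_0/\eps$, with $C_0$ independent of $\eps$. All
derivatives involving $y_j$ vanish where $y_j<\max_iy_i-\eps$.

For $u\in(0,\infty)^N$ let $\Phi(u)=\Psi(\log u_1,\ldots,\log u_N)$. Only coordinates with
$u_j\ge e^{-\eps}|u|$ contribute to its derivatives. Its second derivative in the direction $\one$ is
\[
\sum_{i,j}\Psi_{ij}\Big(\frac1{u_i}-\frac1{|u|}\Big)\Big(\frac1{u_j}-\frac1{|u|}\Big)
-\sum_j\frac{\Psi_j}{u_j^2}\le\frac{N^2C_0(e^\eps-1)^2/\eps-1}{|u|^2}.
\]
Fix $\eps$ so small that this is at most $-1/(2|u|^2)$ and that $e^{-\eps}>\rho$. All second derivatives of
$\Phi$ are then bounded by $C/|u|^2$.

Let $u=u(x)$ with $|x|$ large. If $x_j=0$, then $u_j\le\rho|u|$ by (\ref{def-u}), so $\partial_j\Phi(u)=0$. By
(\ref{face}), the first-order part of the drift of $\Phi(u(X))$ is therefore
$\sum_j\partial_j\Phi(u)(\theta-\kappa_j)\le0$.

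A jump of $u(X)$ with service time $S$ has the form $\Delta=s\one+\eta$, where $s=S/(1-\rho)$,
$|E[\eta\mid S]|\le C$ and $E[|\eta|^2\mid S]\le C(1+S)$. The segment from $u+s\one$ to $u+\Delta$ consists of
positive vectors of norm at least $|u|/2$. Also, $|\nabla\Phi(u+s\one)-\nabla\Phi(u)|\le Cs/|u|^2$. Taylor's
formula at $u+s\one$ gives
\[
E\big[\Phi(u+\Delta)-\Phi(u)-\nabla\Phi(u)\cdot\Delta\mid S\big]
\le\big[\Phi(u+s\one)-\Phi(u)-s\nabla\Phi(u)\cdot\one\big]+\frac{C(1+S)}{|u|^2}.
\]
The bracket on the right is never positive, and it is at most $-s^2/(16|u|^2)$ when $s\le|u|$. Summing over
the jumps, we get
\[
|u|^2\,\cG(\Phi\circ u)(x)\le C-\frac1{16}\sum_i\lambda_iE\big[S_i^2;\,S_i\le(1-\rho)|u|\big],
\]
where $C$ depends only on the $\lambda_i$, $\mu_i$ and $b_i$. If $m>16C$, the right side is negative outside a
finite set. Since $\Phi(u(x))\to\infty$ as $|x|\to\infty$, the chain is recurrent.
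\done

\begin{lemma}\label{lem:strict}
Let $U$ and $U'$ be reflected Brownian motions as in Section~5.1, with data $(c,\Sigma)$ and $(c',\Sigma')$.
Let $A=I+\one\ell^T$ with $\ell\ge0$ and $\ell\ne0$. Assume that $AK_c\subseteq K_{c'}$ and that $A\Sigma A^T$
is a multiple of $\Sigma'$. If $U$ is recurrent, then $U'$ hits the origin.
\end{lemma}

\noindent{\bf Proof.}
By scaling, assume $A\Sigma A^T=\Sigma'$. Let $U(0)=\one$ and $U'(0)=A\one$. The process $AU$ stays in
$K_{c'}$, and $AY$ is nondecreasing. If $U'$ is driven by $AW$, Lemma~\ref{lem:comp} gives $U'\le AU$. This
settles the case where $U$ hits the origin, so assume that $U$ is borderline.

Let $\tau_n$ be the hitting time of $2^n$ by $|U|$. We claim that, almost surely,
\begin{equation}\label{clock}
\frac1n\int_0^{\tau_n}|U(t)|^{-2}\,dt\to\infty .
\end{equation}
Start from any point of norm one. By recurrence and monotonicity, if $d$ is large, then with probability close
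to one $|U|$ makes any prescribed number of passages from $1$ to $1/2$ before reaching $2^d$. By (\ref{Ulip}),
from level $3/4$ it stays in $(1/2,1)$ for a fixed positive time with probability at least $1/2$. Hence, for
every $D$, there is a $d$ such that the variables
\[
J_n=\int_{\tau_n}^{\tau_{n+d}}1\{2^{n-1}<|U|\le2^n\}\,|U|^{-2}\,dt
\]
exceed $D$ with probability at least $1/2$, conditionally on the past at $\tau_n$. The strong law, applied to
each residue class modulo $d$, gives $\liminf n^{-1}\sum_{j\le n}J_j\ge D/2$. The shells in these integrals are
disjoint and $D$ is arbitrary, so (\ref{clock}) follows.

Define $d\Lambda=\ell\cdot dY/(\ell\cdot U)$ and $dZ=\ell\cdot dW/(\ell\cdot U)$, both null at zero. It\^o's
formula gives
\[
\log(\ell\cdot U)=\log(\ell\cdot\one)+Z-\tfrac12\langle Z\rangle+\Lambda .
\]
On $K_c$, $\ell\cdot v$ is comparable to $|v|$. So (\ref{clock}) shows that $\langle Z\rangle\to\infty$ and
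$\log^+|U|=o(\langle Z\rangle)$. Choose $\eps\in(0,1)$ with $\eps Av\le(\ell\cdot v)\one$ on $K_c$, and put
$\hat U=e^{-\eps\Lambda}AU\in K_{c'}$. Then
\[
\log|\hat U|\le C+(1-\eps)\log|U|+\eps\big(Z-\tfrac12\langle Z\rangle\big)\to-\infty .
\]
On the other hand,
\[
d\hat U=e^{-\eps\Lambda}A\,dW+e^{-\eps\Lambda}\big(A\,dY-\eps AU\,d\Lambda\big).
\]
The last term is nonnegative, since $A\,dY\ge(\ell\cdot U)\one\,d\Lambda$. The first term integrates to
$W'(s(t))$, where $W'$ is a Brownian motion with covariance $\Sigma'$ and
$s(t)=\int_0^te^{-2\eps\Lambda(t')}\,dt'$. Drive $U'$ by $W'$. Lemma~\ref{lem:comp} gives
$U'(s(t))\le\hat U(t)\to0$. As $U'$ is unbounded, $s(\infty)$ must be finite, and $U'(s(\infty))=0$.
\done

\end{document}
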